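\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\mes}{mes}

\title[Temporal limit theorems for a.e. translation]
{Temporal limit theorems for a.e.\ toral translation and a
Duffin--Schaeffer condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Sarig proved that for a.e.\ rotation of the circle, the ergodic
sums of a piecewise smooth function of zero mean obey no temporal
distributional limit theorem on a.e.\ orbit. Fr\"uhwirth and Hauke extended
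this to all orbits. We replace piecewise smoothness by a condition of
Duffin--Schaeffer type on the Fourier coefficients of $f\in L^2(\T^d)$. This
covers every function of bounded variation with a jump (on all orbits), and
boxes and balls in every dimension. The condition cannot be dropped: we
construct an absolutely continuous function which satisfies the temporal
central limit theorem for a.e.\ rotation.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Background}
Let $\T=\R/\Z$. Given $f:\T^d\to\R$ and $\alpha,x\in\T^d$, write
$$
S_n(x)=f(x)+f(x+\alpha)+\dots+f(x+(n-1)\alpha).
$$
Keep $\alpha$ and $x$ fixed, and draw the time $n$ uniformly from
$\{1,\dots,N\}$. In the terminology of \cite{DS17}, a \emph{temporal
distributional limit theorem (TDLT) holds on the orbit of $x$} if
\begin{equation}\label{TDLT}
\frac{S_n(x)-A_N}{B_N}\xrightarrow[N\to\infty]{\mathrm{dist}}Y
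\end{equation}
for some $A_N\in\R$, some $B_N\to\infty$ and some non-constant random
variable $Y$. All three may depend on $f$, $\alpha$ and $x$.

Theorems of this kind, with $d=1$ and Gaussian $Y$, go back to Beck
\cite{Beck}, who treated quadratic irrationals $\alpha$. Later work
\cite{ADDS,DS17,BU,Borda} allows other initial points, other functions, and
badly approximable $\alpha$. These results concern sets of $\alpha$ of measure
zero, and typical $\alpha$ behave differently. Call $f:\T\to\R$
\emph{piecewise smooth} if it is $C^1$ off a finite set and $f'$ extends to a
function of bounded variation.

\begin{thm}[Dolgopyat \& Sarig \cite{DS18}; Fr\"uhwirth \& Hauke \cite{FH}]
\label{ThOld}
If $f:\T\to\R$ is piecewise smooth with zero mean, then for a.e.\ $\alpha$
there is no $x$ on whose orbit a TDLT holds.
\end{thm}

This was proved for a.e.\ $x$ in \cite{DS18} and for all $x$ in \cite{FH}. The
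sawtooth function is studied in more detail in \cite{DS20}. Outside the
piecewise smooth class, Borda \cite{Borda} excluded a Gaussian limit for the
sums $\sum_{j=1}^n\log|2\sin\pi j\alpha|$ and a.e.\ $\alpha$. These proofs
depend on continued fractions and on the explicit form of $f$. It is natural to
ask: \emph{Does a typical translation rule out a TDLT for every observable of
zero mean, and in every dimension?}

We show that it does under an arithmetic condition on the spectrum of $f$, and
that without this condition it need not.

\subsection{Main results}
Let $f\in L^2(\T^d)$ be real valued, with zero mean, and not zero. For
$k\in\Z^d\setminus\{0\}$ put
$$
c_k:=|\widehat f(k)|,\qquad w(k):=\frac{\varphi(\gcd k)}{\gcd k},
$$
where $\gcd k$ is the greatest common divisor of the coordinates of $k$, and
$\varphi$ is Euler's function. For $t>0$ let
$$
\Phi(t):=\sum_k c_k\min(c_k,t),\qquad
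\Phi_w(t):=\sum_k w(k)\,c_k\min(c_k,t).
$$
Both sums are at most $\|f\|_2^2$. Our hypothesis is
\begin{equation}\label{star}
\limsup_{t\to0^+}\frac{\Phi_w(t)}{\Phi(t)}>0.\tag{$\star$}
\end{equation}
It is modelled on the hypothesis of the classical theorem of Duffin and
Schaeffer \cite{DuS}. It requires no decay of the $c_k$, and it can only fail
if the spectrum of $f$ concentrates on frequencies $k$ for which
$\sum_{p\mid\gcd k}1/p$ (a sum over primes) is large.

\begin{thm}\label{ThMain}
Let $d\ge1$, and suppose $f\in L^2(\T^d)$ has zero mean and satisfies
\eqref{star}.
\begin{enumerate}[(a)]
\item For a.e.\ $\alpha\in\T^d$ and a.e.\ $x\in\T^d$, no TDLT holds on the
orbit of $x$.
\item If $d=1$ and $f$ has bounded variation, then for a.e.\ $\alpha$ there is
no $x$ on whose orbit a TDLT holds.
\end{enumerate}
\end{thm}

For Borel $f$, the pairs $(\alpha,x)$ with a TDLT form the projection of a
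Borel set, in which $(A_N)$, $(B_N)$ and the law of $Y$ are extra coordinates.
So they form a Lebesgue measurable set, and (a) says that this set is null in
$\T^d\times\T^d$.

\begin{prop}\label{PrEx}
Condition \eqref{star} holds in each of the following cases:
\begin{enumerate}[(1)]
\item $\sum c_k<\infty$;
\item $d=1$, $f$ has bounded variation, and $f(x^+)\ne f(x^-)$ for some $x$;
\item $d=1$ and $c_1\ge c_2\ge\cdots$, for example $f(x)=\log|2\sin\pi x|$;
\item $f=1_\Omega-\mes\Omega$, where $\Omega\subset(0,1)^d$ is a convex body
whose boundary is $C^\infty$ with nowhere vanishing Gaussian curvature;
\item $f=1_\Omega-\mes\Omega$, where $\Omega$ is a product of $d$ arcs with
lengths in $(0,1)$.
\end{enumerate}
\end{prop}

A piecewise smooth function either has a jump or satisfies $c_k=O(k^{-2})$.
So Theorem \ref{ThMain}(b) contains Theorem \ref{ThOld}. It also applies when
the jumps are dense, or when $f$ has a singular continuous part. Cases (4) and
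(5) concern the discrepancy of Kronecker sequences; see \cite{DF} for limit
theorems in which $\alpha$ is random instead. We know of no earlier version of
Theorem \ref{ThOld} for $d\ge2$.

The jump in case (2) is needed, and so is \eqref{star} in Theorem \ref{ThMain}:

\begin{thm}\label{ThCounter}
There is an absolutely continuous $f:\T\to\R$ of zero mean such that for a.e.\
$\alpha$ and a.e.\ $x$, \eqref{TDLT} holds with $B_N\to\infty$ and $Y$
standard Gaussian. There is also such an $f$ which is H\"older continuous with
exponent $\frac12$.
\end{thm}

The exponent $\frac12$ is optimal, because a larger exponent forces
$\sum c_k<\infty$ by Bernstein's theorem \cite[Ch.~I]{Katz}. Moreover,
$\Phi_w/\Phi$ can tend to zero arbitrarily slowly in these examples
(\S\ref{SSRate}). We do not claim that every $f$ violating \eqref{star}
satisfies a TDLT. Nor do we treat all initial points beyond the setting of (b);
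in particular, Borda's result on one specific orbit is not a special case of
ours.

\subsection{The structure of the proof}
If $\sum c_k<\infty$, then $f$ is a coboundary for a.e.\ $\alpha$
(\S\ref{ScRed}). Otherwise Theorem \ref{ThMain} is proved in three steps:
\begin{enumerate}[(1)]
\item For a.e.\ $\alpha$ there are frequencies $k$ which, together with their
multiples, outweigh the rest of the spectrum at time $1/\|k\cdot\alpha\|$
(\S\ref{ScRes}).
\item On this time scale, $S_n(x)$ is close to a periodic function of $n$
(Theorem \ref{ThPeriodic}).
\item A sequence which is close to periodic functions in this sense has no
limit law (Theorem \ref{ThNoLaw}).
\end{enumerate}
The idea of exploiting one exceptionally good rational approximation is taken
from \cite{DS18}. For piecewise smooth $f$, the functions in (2) are computed
explicitly in \cite{DS20,FH}. Here they are not explicit, and need not converge
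in norm. Step (3) therefore uses a general fact about mixtures of measures
(Lemma \ref{LmSegment}). Step (1) uses the overlap estimate of \cite{DuS} in
place of continued fractions.

Proposition \ref{PrEx} is proved in \S\ref{ScEx}, and Theorem \ref{ThCounter}
in \S\ref{ScCounter}. Like the counterexample in \cite{DuS}, our construction
uses the divisors of an integer with many prime factors. One good
approximation then excites many small oscillations on separate time scales,
and the lacunary central limit theorem of Salem and Zygmund \cite{SZ} applies.

\subsection{Notation}
We write $e(y)=e^{2\pi iy}$, $\|y\|$ for the distance from $y$ to $\Z$, and
$\mes$ for Lebesgue measure. Sums over frequencies omit $0$. $\U(1,\dots,N)$
and $\U[a,b]$ are uniform distributions. Two laws on $\R$ have the same
\emph{type} if one is the image of the other under an increasing affine map.
$X\lesssim X'$ means $X=O(X')$. We always assume that $k\cdot\alpha$ is
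irrational for all $k\ne0$; this discards a null set of $\alpha$.

\section{Reduction to the case $\sum c_k=\infty$}\label{ScRed}

We first show that for functions of bounded variation, an arbitrary initial
point can be traded for a typical one. We use these facts about consecutive
principal denominators $2\le q<q'$ of $\alpha\in\T$ \cite{Khin}:
$\frac1{q+q'}<\|q\alpha\|<\frac1{q'}$, and $\|j\alpha\|\ge\|q\alpha\|$ for
$0<j<q'$.

\begin{lem}\label{LmMove}
Let $f:\T\to\R$ have total variation $V$, let $q\ge2$ be a principal
denominator of $\alpha$, and put $T=1/\|q\alpha\|$. Suppose $0<\eps<\frac12$
and $\mes(\T\setminus G)<\eps$. Then for every $x\in\T$ there are $x'\in G$ and
an integer $0\le m\le\eps T$ such that
$$
|S_{m+n}(x)-S_m(x)-S_n(x')|\le V(1+2n/T)\quad\text{for all }n\ge0.
$$
\end{lem}

\begin{proof}
Let $I_j:=x+j\alpha+[0,1/T)$. Any $q'$ consecutive arcs $I_j$ are pairwise
disjoint, and $q'>T/2$. So the arcs $I_m$ with $0\le m\le\eps T$ cover a set of
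measure more than $\eps$, and one of them contains a point $x'\in G$. Both
$x'+j\alpha$ and $x+(m+j)\alpha$ lie in $I_{m+j}$. Hence the sum of
$|f(x'+j\alpha)-f(x+(m+j)\alpha)|$ over $q'$ consecutive $j$ is at most $V$.
Finally, $\lceil n/q'\rceil\le1+2n/T$.
\end{proof}

\begin{prop}\label{PrCob}
Theorem \ref{ThMain} holds when $\sum c_k<\infty$.
\end{prop}

\begin{proof}
We have $\int\min(1,c_k^2/\|k\cdot\alpha\|^2)\,d\alpha\le4c_k$. So
$\sum c_k^2/\|k\cdot\alpha\|^2<\infty$ for a.e.\ $\alpha$. For such $\alpha$
there is $g\in L^2$ with $S_n(x)=g(x+n\alpha)-g(x)$ for a.e.\ $x$ and all $n$.

Fix $0<\eps<\frac14$, and choose $L$ with $\mes\{|g|>L\}<\eps^2$. It suffices
to find arbitrarily large $N$ such that $(1-3\eps)N$ of the numbers
$S_1(x),\dots,S_N(x)$ lie in an interval whose length does not depend on $N$.
Indeed, \eqref{TDLT} with $B_N\to\infty$ then gives $Y$ an atom of mass at
least $1-3\eps$, and $\eps$ is arbitrary.

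For a.e.\ $x$, such $N$ exist by the ergodic theorem. This proves (a).

For (b), take $T$ as in Lemma \ref{LmMove} and $N=\lfloor T\rfloor$. Let $G$ be
the set of $x'$ for which $S_n(x')=g(x'+n\alpha)-g(x')$ for all $n$, and
$|g(x'+n\alpha)|>L$ for at most $\eps N$ values of $n\le N$. By Markov's
inequality, $\mes(\T\setminus G)<\eps$. By Lemma \ref{LmMove}, $S_{m+n}(x)$ is
within $L+3V$ of a constant for at least $(1-\eps)N$ values of $n\le N$. At
most $m\le2\eps N$ of these have $m+n>N$.
\end{proof}

\section{Almost every $\alpha$ has dominant resonances}\label{ScRes}

\subsection{Statement and plan of proof}
Given $k\ne0$, let $p$ be the integer nearest to $k\cdot\alpha$, and put
$\theta_k:=k\cdot\alpha-p$. Call $k$ a \emph{resonance} of $\alpha$ if $p$ is
coprime to $\gcd k$. This does not depend on the lift of $\alpha$ to $\R^d$.
For $0<\delta<\frac12$ let
$$
\cR_k(\delta):=\{\alpha:\ k\text{ is a resonance of $\alpha$ and }
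|\theta_k|\le\delta\}.
$$
Write $k=qv$ with $q=\gcd k$. Then $\cR_k(\delta)$ is the preimage, under the
measure preserving map $\alpha\mapsto v\cdot\alpha$, of the union of the arcs
of radius $\delta/q$ around the reduced fractions $p/q$. So
$\mes\cR_k(\delta)=2\delta w(k)$.

The \emph{harmonics} of $k$ are
$\cH_k:=\{jk:\ j\in\Z,\ 0<|j\theta_k|\le\frac12\}$. When $c_k>0$, we measure
the size of the harmonics and of the remaining frequencies by
$$
c_k^*:=\Bigl(\sum_{j\ge1}\frac{c_{jk}^2}{j^2}\Bigr)^{1/2},\qquad
W_k(\alpha):=\sum_{l\notin\cH_k}\frac{c_l^2}{c_k^2}
\min\Bigl(1,\frac{\theta_k^2}{\|l\cdot\alpha\|^2}\Bigr).
$$

\begin{thm}\label{ThRes}
Assume \eqref{star} and $\sum c_k=\infty$. There is a constant $K$ such that
a.e.\ $\alpha$ has a sequence of resonances $k_i$ with
$$
0<c_{k_i}^*\le Kc_{k_i},\qquad \theta_{k_i}\to0,\qquad
c_{k_i}/|\theta_{k_i}|\to\infty,\qquad W_{k_i}(\alpha)\to0.
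$$
\end{thm}

We deduce this from three lemmas. Put $\omega_t(c):=c\min(c,t)$.

\begin{lem}\label{LmOverlap}
Let $k,l\ne0$, $0<\delta<\frac12$ and $\psi>0$. The set of
$\alpha\in\cR_k(\delta)$ such that $|l\cdot\alpha-m|\le\psi$ for some integer
$m$ with $(l,m)\notin\Z(k,p)$ has measure at most $8\delta\psi$. In particular,
if $l\ne\pm k$ and $\psi<\frac12$, then
$\mes(\cR_k(\delta)\cap\cR_l(\psi))\le8\delta\psi$.
\end{lem}

\begin{lem}\label{LmRest}
If $c_k>0$ and $0<\delta<\frac12$, then
$$\int_{\cR_k(\delta)}\min(1,W_k)\,d\alpha\le16\,\delta^2\,\Phi(c_k)/c_k^2.$$
\end{lem}

\begin{lem}\label{LmHarm}
For all $K\ge1$ and $t>0$,
$\displaystyle\sum_{k:\ c_k^*>Kc_k>0}w(k)\,\omega_t(c_k)\le\Phi(t)/K$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThRes} given Lemmas
\ref{LmOverlap}--\ref{LmHarm}]
Choose $\eta>0$ such that $\Phi_w(t)\ge2\eta\Phi(t)$ along a sequence
$t\to0$. From now on $t$ runs through this sequence. Let $K:=1/\eta$ and
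$\Lambda:=\{k:0<c_k^*\le Kc_k\}$. By Lemma \ref{LmHarm},
\begin{equation}\label{mass}
\sum_{k\in\Lambda}w(k)\,\omega_t(c_k)\ge\eta\,\Phi(t).
\end{equation}
Fix $0<\sigma<\frac12$. Let $G$ be the set of $\alpha$ which have no resonance
$k\in\Lambda$ with
$$
|\theta_k|\le\sigma,\qquad c_k/|\theta_k|\ge1/\sigma,\qquad W_k(\alpha)\le\sigma.
$$
It is enough to show that $\mes G=0$.

Fix $0<\eps<\sigma$, let $\Lambda_+$ contain one vector from each pair
$\pm k\in\Lambda$, and put
$$
\delta_k:=\eps\,\frac{\omega_t(c_k)}{\Phi(t)},\qquad
Z_t:=\sum_{k\in\Lambda_+}1_{\cR_k(\delta_k)}.
$$
Then $\sum_k\delta_k=\eps$. By \eqref{mass} and Lemma \ref{LmOverlap},
$$
\eta\eps\le\int Z_t\le\eps,\qquad\int Z_t^2\le\eps+8\eps^2.
$$
As $t\to0$, $\Phi(t)/t=\sum c_k\min(c_k/t,1)\to\infty$ by monotone convergence.
Therefore
\begin{equation}\label{small}
\sup_{k\in\Lambda}\delta_k/c_k\le\eps t/\Phi(t)\to0,\qquad
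\sup_k\delta_k\to0.
\end{equation}

\medskip\noindent
{\sc Claim 1.} $\liminf_{t\to0}\int_GZ_t\ge\eta\eps\mes G$.

\medskip\noindent
{\sc Proof:} Fix $l=rv$ with $\gcd v=1$ and $r\ge1$. Only the terms $k=\pm qv$
contribute to $\widehat Z_t(l)$. By M\"obius inversion, the sum of $e(rp/q)$
over the reduced residues $p$ mod $q$ has modulus at most
$\sum_{j\mid r}j\le r^2$. So
$$
|\widehat Z_t(l)|\le2r^2\sum_{q\ge1}\frac{\delta_{qv}}q
\lesssim r^2\Bigl(\sum_k\delta_k^2\Bigr)^{1/2}\to0
$$
by \eqref{small}. Since $Z_t$ is bounded in $L^2$, $Z_t-\int Z_t\to0$ weakly in
$L^2$. The claim follows.

\medskip\noindent
{\sc Claim 2.} $\int_GZ_t\le16\eps^2/\sigma$ for all small $t$.

\medskip\noindent
{\sc Proof:} Let $k\in\Lambda$ and $\alpha\in G\cap\cR_k(\delta_k)$. Then
$|\theta_k|\le\delta_k<\sigma$, and $c_k/|\theta_k|\ge1/\sigma$ for small $t$
by \eqref{small}. So $W_k(\alpha)>\sigma$. Termwise comparison gives
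$\Phi(c_k)\le\max(1,c_k/t)\Phi(t)$, that is,
$\delta_k\Phi(c_k)/c_k^2\le\eps$. By Lemma \ref{LmRest},
$\mes(G\cap\cR_k(\delta_k))\le16\eps\delta_k/\sigma$. Now sum over $k$.

\medskip
The two claims give $\mes G\le16\eps/(\eta\sigma)$, and $\eps$ can be taken
arbitrarily small.
\end{proof}

\subsection{Proof of Lemma \ref{LmOverlap}}
The argument is that of \cite{DuS}. If $k$ and $l$ are linearly independent,
then $(k\cdot\alpha,l\cdot\alpha)$ is uniform on $\T^2$, and the measure is at
most $4\delta\psi$.

Otherwise $k=qv$ and $l=rv$ with $\gcd v=1$, $q\ge1$ and
$r\in\Z\setminus\{0\}$. In the variable $\beta=v\cdot\alpha$, our set is
covered by the intersections
$$
\{|\beta-p/q|\le\delta/q\}\cap\{|\beta-m/r|\le\psi/|r|\},
$$
where $0\le p<q$, $\gcd(p,q)=1$ and $m\in\Z$. Here $pr\ne mq$, since otherwise
$q\mid r$ and $(l,m)=\frac rq(k,p)$. Let $\rho_1\le\rho_2$ be the two radii.
Each intersection has length at most $2\rho_1$, and is empty unless
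$0<|pr-mq|\le2\rho_2q|r|$. The number $pr-mq$ is a multiple of $\gcd(q,r)$, and
takes each value for at most $\gcd(q,r)$ pairs $(p,m)$. So at most
$4\rho_2q|r|$ intersections are non-empty. Their total length is at most
$8\rho_1\rho_2q|r|=8\delta\psi$.

For the last assertion, note that if $l$ is a resonance with nearest integer
$m$, then $(l,m)=j(k,p)$ forces $j=\pm1$. \qed

\subsection{Proof of Lemma \ref{LmRest}}
Let $m$ be the integer nearest to $l\cdot\alpha$. If $(l,m)=j(k,p)$, then
$|j\theta_k|\le\frac12$ and $l\in\cH_k$. So Lemma \ref{LmOverlap} gives
\begin{equation}\label{cond}
\mes\{\alpha\in\cR_k(\delta):\ l\notin\cH_k,\ \|l\cdot\alpha\|\le\psi\}
\le8\delta\psi\qquad(\psi>0).
\end{equation}
Put $\rho:=c_l/c_k$ and $\delta':=\delta\max(\rho,1)$. On $\cR_k(\delta)$, the
$l$-th term of $W_k$, truncated at $1$, is at most
$\min(\rho,1)^2\min(1,\delta'^2/\|l\cdot\alpha\|^2)$. By \eqref{cond}, its
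integral over the part of $\cR_k(\delta)$ where $l\notin\cH_k$ is at most
$$
\min(\rho,1)^2\int_0^1\frac{8\delta\delta'}{\sqrt y}\,dy
=16\,\delta^2\rho\min(\rho,1).
$$
The sum of $\rho\min(\rho,1)$ over $l$ equals $\Phi(c_k)/c_k^2$. \qed

\subsection{Proof of Lemma \ref{LmHarm}}
The function $\omega_t(c)$ increases and $\omega_t(c)/c^2$ does not increase.
So $\omega_t(c)\min(1,(c'/c)^2)\le\omega_t(c')$ for $c>0$, $c'\ge0$. Also
$\omega_t(\lambda c)\le\lambda\omega_t(c)$ for $0\le\lambda\le1$. If
$c_k^*>Kc_k>0$, then $\sum_{j\ge1}\min\bigl(1,(c_{jk}/(jKc_k))^2\bigr)\ge1$, and
hence
$$
\omega_t(c_k)\le\sum_{j\ge1}\omega_t\Bigl(\frac{c_{jk}}{jK}\Bigr)
\le\frac1K\sum_{j\ge1}\frac{\omega_t(c_{jk})}j.
$$
Multiply by $w(k)$, sum over $k$, and collect the terms with $jk=l$. If
$g=\gcd l$, the coefficient of $\omega_t(c_l)/K$ is at most
$$
\sum_{j\mid g}\frac{w(l/j)}j=\frac1g\sum_{j\mid g}\varphi(g/j)=1.\qed
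$$

\section{Proof of Theorem \ref{ThMain}}

By Proposition \ref{PrCob} we may assume $\sum c_k=\infty$. Fix $\alpha$ and
$k_i$ as in Theorem \ref{ThRes}. Replacing $k_i$ by $-k_i$ if necessary, we
have $\theta_{k_i}>0$. Put
$$
T_i:=1/\theta_{k_i}\to\infty,\qquad b_i:=c_{k_i}T_i\to\infty.
$$
The theorem follows from the next two statements.

\begin{thm}\label{ThPeriodic}
There are real trigonometric polynomials $H_i$ on $\T$ of zero mean, with
$\|H_i\|_2\le K$ and $|\widehat H_i(1)|\ge\frac1{2\pi}$, such that
$$
\Delta_i(x):=\int_0^\infty\Bigl|\frac{S_{\lceil uT_i\rceil}(x)}{b_i}
-H_i(k_i\cdot x+u)+H_i(k_i\cdot x)\Bigr|^2e^{-u}\,du
$$
satisfies $\int_{\T^d}\Delta_i(x)\,dx\to0$.
\end{thm}

\begin{thm}\label{ThNoLaw}
Let $(s_n)$ be a real sequence. Suppose there are $T_i\to\infty$, $a_i\in\R$,
$b_i>0$, and real $1$-periodic functions $H_i$ of zero mean, with
$\sup\|H_i\|_{L^2(\T)}<\infty$ and $\inf|\widehat H_i(1)|>0$, such that
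$$
\frac{s_{\lceil uT_i\rceil}-a_i}{b_i}-H_i(u)\to0
$$
in measure on every bounded interval of $u>0$. Then there are no $A_N\in\R$,
$B_N>0$ for which $(s_n-A_N)/B_N$, $n\sim\U(1,\dots,N)$, converges in
distribution to a non-constant limit.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ThMain} given Theorems \ref{ThPeriodic}
and \ref{ThNoLaw}]
(a) Along a subsequence, $\Delta_i(x)\to0$ for a.e.\ $x$. For such $x$, apply
Theorem \ref{ThNoLaw} to $s_n=S_n(x)$ and the functions
$H_i(k_i\cdot x+\cdot)$.

(b) Let $V$ be the variation of $f$. Then $c_k\le V/(2\pi|k|)$, so
$|k_i|\theta_{k_i}\le V/(2\pi b_i)\to0$. By Legendre's theorem, a reduced
fraction $p/q$ with $q|q\alpha-p|<\frac12$ is a principal convergent
\cite[Thm 19]{Khin}. So for large $i$, $|k_i|\ge2$ is a principal denominator
and $T_i=1/\|k_i\alpha\|$.

Choose $\eps_i\to0$ with $\int\Delta_i<\eps_i^2$. The complement of
$G_i:=\{\Delta_i\le\eps_i\}$ has measure less than $\eps_i$. Given any $x$,
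Lemma \ref{LmMove} provides $x_i\in G_i$ and $0\le m_i\le\eps_iT_i$ such that
for all $u>u_i:=m_i/T_i$,
$$
S_{\lceil uT_i\rceil}(x)=S_{m_i}(x)+S_{\lceil(u-u_i)T_i\rceil}(x_i)+O(V(1+u)).
$$
Now $u_i\to0$, $b_i\to\infty$ and $\Delta_i(x_i)\to0$. So Theorem
\ref{ThNoLaw} applies to $s_n=S_n(x)$, with the functions
$H_i(k_ix_i-u_i+\cdot)$ and with $a_i=S_{m_i}(x)-b_iH_i(k_ix_i)$.
\end{proof}

\subsection{Preliminaries}
The next lemma says that a segment of measures along which the mean varies
cannot stay within one type.

\begin{lem}\label{LmSegment}
Let $\nu,\nu'$ be probability measures on $\R$ with finite variances and
different means, and suppose $\nu$ is not a point mass. Put
$\mu_\eps:=(1-\eps)\nu+\eps\nu'$. Then for all small enough $\eps>0$, the type
of $\mu_\eps$ differs from that of $\nu$.
\end{lem}

\begin{proof}
We may assume that $\nu$ has mean $0$ and variance $1$. Let $a\ne0$ be the mean
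of $\nu'$. For $0\le\eps\le1$, $\mu_\eps$ has mean $\eps a$ and variance
$$
\sigma(\eps)^2=1+C\eps-a^2\eps^2,\qquad C:=\int y^2\,d\nu'-1.
$$
This quadratic has roots $\eps_-<0<\eps_+$. For $\eps\in[\eps_-,\eps_+]$ let
$\widetilde\mu_\eps$ be the image of $\nu$ under
$y\mapsto\eps a+\sigma(\eps)y$, where $\sigma(\eps)\ge0$. We regard $\mu_\eps$
as a signed measure for all real $\eps$.

Suppose the lemma is false. Matching means and variances, we get
$\mu_\eps=\widetilde\mu_\eps$ along a sequence $\eps\to0^+$. Fix $z$ with
$\operatorname{Im}z>0$, and let $G_\mu(z):=\int(z-y)^{-1}d\mu(y)$. The function
$\eps\mapsto G_{\mu_\eps}(z)$ is affine, while
$$
G_{\widetilde\mu_\eps}(z)=\frac1{\sigma(\eps)}\,
G_\nu\Bigl(\frac{z-\eps a}{\sigma(\eps)}\Bigr)
$$
is real analytic on $(\eps_-,\eps_+)$. So the two agree on this interval, and
by dominated convergence also at its endpoints. A finite real measure is
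determined by its Stieltjes transform $G_\mu$. Hence
$\mu_\eps=\widetilde\mu_\eps$ on $[\eps_-,\eps_+]$.

In particular, $\mu_{\eps_\pm}$ is the point mass at $\eps_\pm a$. Since
$\mu_\eps$ is affine in $\eps$, the support of $\mu_\eps$ is
$\{\eps_-a,\eps_+a\}$ for every $\eps\in(\eps_-,\eps_+)$, including $\eps=0$.
The increasing affine map $y\mapsto\eps a+\sigma(\eps)y$ therefore preserves a
set of two points, so it is the identity. This contradicts $a\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThPeriodic}}
Drop the index $i$, write $\theta=\theta_k$, and define
$$
H(y):=\frac1b\sum_{0<|j|\le T/2}\frac{\widehat f(jk)}{e(j\theta)-1}\,e(jy).
$$
For $|y|\le\frac12$ we have $4|y|\le|e(y)-1|\le2\pi|y|$, and $b\theta=c_k$. So
\begin{equation}\label{coef}
|\widehat H(j)|\le\frac{c_{jk}}{4|j|c_k},\qquad|\widehat H(1)|\ge\frac1{2\pi},
\end{equation}
and $\|H\|_2\le c_k^*/c_k\le K$.

The frequencies in $\cH_k$ contribute exactly $H(k\cdot x+n\theta)-H(k\cdot x)$
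to $S_n(x)/b$. By Parseval's identity, the contribution of the other
frequencies has squared $L^2(dx)$ norm at most
$$
\frac1{b^2}\sum_{l\notin\cH_k}c_l^2\min\bigl(n,\|l\cdot\alpha\|^{-1}\bigr)^2
\le\max(1,n\theta)^2\,W_k(\alpha).
$$
If $n=\lceil uT\rceil$, then $0\le n\theta-u<\theta$. So by \eqref{coef},
$$
\|H(\cdot+n\theta)-H(\cdot+u)\|_2^2
\le\sum_j|\widehat H(j)|^2(2\pi j\theta)^2\le\frac{\pi^2\|f\|_2^2}{4b^2}.
$$
Integrating in $u$ gives $\int\Delta\lesssim W_k(\alpha)+\|f\|_2^2/b^2$, which
tends to zero. \qed

\subsection{Proof of Theorem \ref{ThNoLaw}}
Pass to a subsequence along which $H_i$ converges weakly in $L^2(\T)$ to some
$H$. Since $\widehat H(1)\ne0$, there is $v\in(0,1)$ with $\int_0^vH\ne0$. Along
a further subsequence, the laws of $H_i(u)$ for $u\sim\U[0,1]$ and for
$u\sim\U[0,v]$ converge, say to $\nu$ and $\nu'$.

Because of the $L^2$ bound, $\nu$ and $\nu'$ have finite variances, and means
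and first absolute moments pass to the limit. So $\nu'$ has non-zero mean,
$\nu$ has zero mean, and
$$
\int|y|\,d\nu=\lim\|H_i\|_1\ge\inf|\widehat H_i(1)|>0.
$$
In particular, $\nu$ is not a point mass.

Let $L\ge1$ be an integer. By periodicity, the law of $H_i(u)$ for
$u\sim\U[0,L+v]$ converges to
$$
\mu_\eps=(1-\eps)\nu+\eps\nu',\qquad\eps=\frac v{L+v}.
$$
For fixed $t>0$ and $u\sim\U[0,t]$, the total variation distance between the
law of $\lceil uT_i\rceil$ and $\U(1,\dots,\lfloor tT_i\rfloor)$ tends to zero.
Hence the law of $(s_n-a_i)/b_i$, $n\sim\U(1,\dots,N_i)$, converges to $\nu$
when $N_i=\lfloor T_i\rfloor$, and to $\mu_\eps$ when
$N_i=\lfloor(L+v)T_i\rfloor$.

None of these limits is a point mass. Suppose $(s_n-A_N)/B_N$ converges in
distribution to a non-constant $Y$. By the convergence of types theorem
\cite[Thm 14.2]{Bill}, two non-degenerate limits of the same random variables
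under increasing affine normalizations have the same type. So $\nu$ and all the
measures $\mu_{v/(L+v)}$ have the type of $Y$. For large $L$ this contradicts
Lemma \ref{LmSegment}. \qed

\section{Proof of Proposition \ref{PrEx}}\label{ScEx}

\subsection{Preliminaries}
We have $1/w(k)\le\sum_{j\mid\gcd k}1/\varphi(j)$, and at most $(3N/j)^d$
non-zero vectors in $[-N,N]^d$ are divisible by $j$. Since
$\sum1/(j\varphi(j))<\infty$, the averages of $1/w$ over these cubes are
bounded. By Markov's inequality:
\begin{equation}\label{thin}
\parbox{0.82\textwidth}{every set of positive lower density has a subset of
positive lower density on which $w$ is bounded away from zero.}
\end{equation}

\begin{lem}\label{LmPower}
Let $\frac d2<\gamma\le d$. Suppose $c_k\lesssim|k|^{-\gamma}$ for all $k$, and
$c_k\gtrsim|k|^{-\gamma}$ on a set $\Lambda$ of positive lower density. Then
\eqref{star} holds.
\end{lem}

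\begin{proof}
By \eqref{thin} we may assume $w\gtrsim1$ on $\Lambda$. Let $r=t^{-1/\gamma}$
and $\Sigma(r)=\sum_{|k|\le r}|k|^{-\gamma}$, so that $\Sigma(r)\to\infty$ and
$\Sigma(r)\gtrsim r^{d-\gamma}$. Then
$\Phi(t)\lesssim t\Sigma(r)+r^{d-2\gamma}\lesssim t\Sigma(r)$. By partial
summation,
$\Phi_w(t)\gtrsim t\sum_{k\in\Lambda,\,|k|\le r}|k|^{-\gamma}\gtrsim t\Sigma(r)$
for small $t$.
\end{proof}

\subsection{The five cases}
(1) As $t\to0$, $\Phi(t)/t\to\sum c_k<\infty$ and
$\Phi_w(t)/t\to\sum w(k)c_k>0$.

(2) The numbers $2\pi|k|c_k$ are the moduli of the Fourier coefficients of the
measure $df$, so they are bounded. By Wiener's lemma \cite[Ch.~I]{Katz}, their
mean square over $|k|\le N$ tends to the sum of the squares of the jumps of
$f$, which is positive. So they are bounded below on a set of positive lower
density. Apply Lemma \ref{LmPower} with $\gamma=1$.

(3) By \eqref{thin}, and since $w(1)=1$, we have $\sum_{k=1}^Nw(k)\gtrsim N$
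for all $N\ge1$. The sequence $\omega_t(c_k)$ is non-increasing, so partial
summation gives $\Phi_w(t)\gtrsim\Phi(t)$. For $\log|2\sin\pi x|$,
$c_k=1/(2|k|)$.

(4) Let $\gamma=\frac{d+1}2$. The bound $c_k\lesssim|k|^{-\gamma}$ is classical
\cite{Herz}. For small $h>0$, the symmetric difference of $\Omega$ and
$\Omega+(h,0,\dots,0)$ has measure $\gtrsim h$. By Parseval's identity,
$$
\sum_kc_k^2\min(1,|k|h)^2\gtrsim h.
$$
The frequencies with $|k|<\eps/h$ or $|k|>1/(\eps h)$ contribute $O(\eps h)$ to
this sum. So do those with $|k|\ge\eps/h$ and $c_k<\eps|k|^{-\gamma}$. Each
remaining frequency contributes $O((h/\eps)^{d+1})$. Fix $\eps$ small. Then for
all small $h$, there are $\gtrsim h^{-d}$ frequencies with $|k|\le1/(\eps h)$
and $c_k\ge\eps|k|^{-\gamma}$. So Lemma \ref{LmPower} applies.

(5) Let $\lambda_1,\dots,\lambda_d$ be the lengths of the arcs, and
$m_k:=\prod_i\max(1,|k_i|)^{-1}$. Then $c_k\le m_k$, and
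$c_k=m_k\prod_i|\sin\pi k_i\lambda_i|/\pi$ when all $k_i\ne0$. Splitting each
coordinate dyadically gives
$$
\Phi(t)\lesssim\sum_{J\ge0}(J+1)^{d-1}\min(2^{-J},t)\lesssim t\log^d(1/t).
$$
The set $\Lambda_i:=\{j\ge1:\|j\lambda_i\|\ge\|\lambda_i\|/2\}$ contains one of
any two consecutive positive integers. Using \eqref{thin}, shrink $\Lambda_1$
so that $w\gtrsim1$ on it. For $k\in\prod\Lambda_i$ we have
$w(k)\ge w(k_1)\gtrsim1$ and $c_k\gtrsim m_k$. If also all $k_i\le t^{-1/d}$,
then $m_k\ge t$. Summing over these $k$ gives
$\Phi_w(t)\gtrsim t\log^d(1/t)$. \qed

\section{Proof of Theorem \ref{ThCounter}}\label{ScCounter}

\subsection{The construction}
The function is $f=\sum_{s\ge2}f_s$. The blocks $f_s$ are trigonometric
polynomials, whose parameters are chosen inductively in the following order.
The letter $\ell$ denotes a prime.

By Mertens' theorem there is $Y_s>s^3$, larger than all primes used earlier,
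such that
\begin{equation}\label{Mertens}
\sum_{y<\ell\le4y}\frac1\ell\le s^{-10}\quad\text{for all }y\ge Y_s.
\end{equation}
Let $P_s$ be the set of primes in $(Y_s,X_s]$, where $X_s$ is chosen so that
$$
M_s:=\sum_{\ell\in P_s}\frac1\ell\in[s^4,s^4+1].
$$
Let $Q_s$ be the product of \emph{all} primes up to $X_s$. Choose $\kappa_s>0$
with
\begin{equation}\label{kappa}
8s^{10}Q_s^2\kappa_s\le1,\qquad 4s^4\kappa_s\le\tau_{s-1},
\end{equation}
where $\tau_1:=1$ and $\tau_s$ is defined below. For an integer $D_s$ put
$$
I_s:=\{1\le m<D_s:\ \gcd(m,Q_s)=1\},\qquad
\gamma_m:=\frac{\kappa_s}m\Bigl(1-\frac m{D_s}\Bigr).
$$
As a function of $D_s$, the sum $\Gamma_s:=\sum_{m\in I_s}\gamma_m$ increases
from $0$ to $\infty$ in steps of at most $\kappa_s$. So we can arrange that
$\frac1{10}\le\Gamma_s\le\frac15$. Finally, let
$\tau_s:=\min_{m\in I_s}\gamma_m/(s^2Q_s)$ and
$$
f_s(x):=\frac1{\sqrt{M_s}}\sum_{\ell\in P_s}\sum_{m\in I_s}
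\eps_m\frac{\gamma_m}\ell\sin\Bigl(2\pi\frac{mQ_s}\ell x\Bigr),
$$
with signs $\eps_m=\pm1$ to be specified. We call the terms of this sum
\emph{modes}. Their frequencies are distinct, because $\ell$ is the only prime
factor of $Q_s$ that does not divide $mQ_s/\ell$. We omit the index $s$ when it
is fixed.

\begin{lem}\label{LmReg}
If all $\eps_m=1$, then $\sum f_s$ converges uniformly to an absolutely
continuous function. If $(\eps_m)$ is the Rudin--Shapiro sequence, it converges
uniformly to a function which is H\"older with exponent $\frac12$.
\end{lem}

\begin{proof}
Let $u(y):=\sum_{1\le m<D}\eps_m(1-\frac mD)\frac1m\sin2\pi my$, and let $u_*$
be the same sum restricted to $m\in I_s$. With $\mu$ the M\"obius function,
$$
u_*(y)=\sum_{r\mid Q}\frac{\mu(r)}r\sum_{j=0}^{r-1}u\Bigl(y+\frac jr\Bigr),
\qquad
f_s(x)=\frac\kappa{\sqrt M}\sum_{\ell\in P_s}\frac{u_*(Qx/\ell)}\ell.
$$
Let $|\cdot|_*$ denote either the total variation or the H\"older seminorm of
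exponent $\frac12$. Then $|f_s|_*\le\kappa\sqrt M\,Q^2|u|_*\lesssim s^{-8}|u|_*$.
As $f_s$ has zero mean, it remains to bound $|u|_*$ independently of $D$.

If all $\eps_m=1$, then $u'=\pi(F_D-1)$ with $F_D$ the Fej\'er kernel, so
$\|u'\|_1\le2\pi$. The Rudin--Shapiro signs satisfy
$\sup_y|\sum_{m\le n}\eps_me(my)|\lesssim\sqrt n$ \cite{Rudin}. By partial
summation, the part of $u$ with $2^j\le m<2^{j+1}$ is then $O(2^{-j/2})$. Its
derivative is $O(2^{j/2})$ by Bernstein's inequality. So
$|u(y+h)-u(y)|\lesssim\sum_j2^{-j/2}\min(1,2^j|h|)\lesssim|h|^{1/2}$.
\end{proof}

The signs play no further role. Fix $\alpha$, and consider a mode
$\pm c\sin2\pi kx$, where $c=\gamma_m/(\ell\sqrt M)$ and $k=mQ/\ell$. Put
$\theta:=\|k\alpha\|$. The mode equals $g(x+\alpha)-g(x)$ for a sinusoid $g$ of
frequency $k$ and amplitude
\begin{equation}\label{amp}
a=\frac c{2\sin\pi\theta},\qquad\frac c{2\pi\theta}\le a\le\frac c{4\theta}.
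\end{equation}
Call the mode \emph{active} if $\theta\le s^4\gamma_m/\ell$. We shall prove:

\begin{lem}\label{LmInactive}
For a.e.\ $\alpha$, the sum of the inactive modes of $f_s$ equals
$g_s(x+\alpha)-g_s(x)$, where $\sum_s\|g_s\|_2<\infty$.
\end{lem}

\begin{lem}\label{LmActive}
For a.e.\ $\alpha$ there is $s_0$ such that the active modes of the blocks
$s\ge s_0$ can be listed in a sequence with
$\theta_{j+1}\le\theta_j/4$, $a_j\le1$ and $\sum a_j^2=\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThCounter} given Lemmas \ref{LmInactive}
and \ref{LmActive}]
The series of the modes in Lemma \ref{LmActive} converges absolutely, because
their coefficients are at most $2\pi\theta_j$. All other modes add up to
$g(x+\alpha)-g(x)$ with $g\in L^2$. So for a.e.\ $x$ there are phases $y_j$
such that for all $n$,
$$
S_n(x)=\sum_ja_j\bigl[\cos2\pi(n\theta_j+y_j)-\cos2\pi y_j\bigr]
+g(x+n\alpha)-g(x).
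$$
By Lemma \ref{LmSZ}, the sum over $j$ satisfies \eqref{TDLT} with a standard
Gaussian limit and $B_N\to\infty$. By the ergodic theorem,
$\frac1N\sum_{n\le N}g(x+n\alpha)^2$ is bounded for a.e.\ $x$. So the last two
terms, divided by $B_N$, tend to zero in probability.
\end{proof}

\subsection{Proof of Lemma \ref{LmInactive}}
For random $\alpha$, $\theta$ is uniform on $[0,\frac12]$. So for each mode
$$
\int_{\{\text{inactive}\}}\frac{c^2}{\theta^2}\,d\alpha
\le\frac{2c^2\ell}{s^4\gamma_m}=\frac{2\gamma_m}{s^4M\ell}.
$$
Sum over $m$ and $\ell$. By \eqref{amp} and orthogonality,
$\int\|g_s\|_2^2\,d\alpha\le2\Gamma_ss^{-4}$. Hence
$\int\sum_s\|g_s\|_2\,d\alpha\lesssim\sum s^{-2}<\infty$. \qed

\subsection{Proof of Lemma \ref{LmActive}}
For $m\in I_s$ write $mQ\alpha=p_m+\zeta_m$, with $p_m\in\Z$ and
$|\zeta_m|<\frac12$. Since $s^4\gamma_m<\frac12$, the mode $(m,\ell)$ is active
iff $|\zeta_m|\le s^4\gamma_m$ and $\ell\mid p_m$. In that case
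\begin{equation}\label{act}
\theta=\frac{|\zeta_m|}\ell,\qquad\frac c\theta=\frac{\gamma_m}{\sqrt M\,|\zeta_m|}.
\end{equation}

\medskip\noindent
{\sc Claim 1.} For a.e.\ $\alpha$, all large $s$ and all $m\in I_s$:
\begin{enumerate}[(i)]
\item $|\zeta_m|\ge\gamma_m/s^2$;
\item if $|\zeta_m|\le s^4\gamma_m$, then $p_m$ has no two divisors
$\ell,\ell'\in P_s$ with $\ell<\ell'\le4\ell$;
\item if $|\zeta_m|\le\gamma_m$, then $p_m$ has at least $M/2$ divisors in
$P_s$.
\end{enumerate}

\medskip\noindent
{\sc Proof:} For random $\alpha$, $mQ\alpha$ is uniform modulo $Q$. So
$\zeta_m$ is uniform on $(-\frac12,\frac12)$, and the events $\ell\mid p_m$
$(\ell\in P_s)$ have probabilities $1/\ell$ and are jointly independent of each
other and of $\zeta_m$. The probability that (i) fails for some $m$ is at most
$2\Gamma s^{-2}$. For (ii) it is at most $2s^4\Gamma\cdot Ms^{-10}$, by
\eqref{Mertens}. The number of divisors of $p_m$ in $P_s$ has mean $M$ and
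variance at most $M$. So for (iii) the probability is at most
$2\Gamma\cdot4/M$, by Chebyshev's inequality. All three bounds are $O(s^{-2})$,
and the Borel--Cantelli lemma applies.

\medskip
Fix such an $\alpha$, and let (i)--(iii) hold for $s\ge s_0$. By (i),
\eqref{amp} and \eqref{act}, the active modes of these blocks have
$a\le s^2/\sqrt M\le1$ and
\begin{equation}\label{range}
\tau_s\le\frac{\gamma_m}{s^2Q}\le\theta\le s^4\gamma_m\le s^4\kappa_s.
\end{equation}

\medskip\noindent
{\sc Claim 2.} The values of $\theta$ for two different active modes in the
blocks $s\ge s_0$ differ by a factor of at least $4$.

\medskip\noindent
{\sc Proof:} For modes in different blocks, use \eqref{range} and
\eqref{kappa}. For modes in the same block with the same $m$, use (ii) and
\eqref{act}. It remains to consider active modes $(m,\ell)$, $(m',\ell')$ in
one block, with $m<m'$.

Suppose $p_m/m=p_{m'}/m'$, and let $m_0$ be the reduced denominator of this
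fraction. Then $m_0\in I_s$, and $m'=jm_0$ with $j>1$ coprime to $Q$. So
$j>s^3$. As $\gamma_{m'}\le\gamma_{m_0}/j$, we get
$$
|\zeta_{m_0}|=|\zeta_{m'}|/j\le s^4\gamma_{m_0}/j^2<\gamma_{m_0}/s^2,
$$
contrary to (i). So the two fractions differ, and
$$
1\le|m'p_m-mp_{m'}|=|m\zeta_{m'}-m'\zeta_m|\le2s^4\kappa\,m'/m.
$$
Thus $\gamma_{m'}/\gamma_m\le m/m'\le2s^4\kappa$. By \eqref{range} and
\eqref{kappa}, the ratio of the two values of $\theta$ is at most
$s^6Q\gamma_{m'}/\gamma_m\le2s^{10}Q\kappa\le\frac14$.

\medskip\noindent
{\sc Claim 3.} Let $E_s$ be the set of $\alpha$ with $|\zeta_m|\le\gamma_m$ for
some $m\in I_s$. Then a.e.\ $\alpha$ belongs to infinitely many $E_s$.

\medskip\noindent
{\sc Proof:} We have $1-w(m)\le\sum_{\ell\mid m}1/\ell$, summed over all prime
divisors, and $\gamma_{\ell m}\le\gamma_m/\ell$. So
$\sum_{m\in I_s}\gamma_m(1-w(m))\le\Gamma\sum_\ell\ell^{-2}\le\Gamma/2$. The
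set $E_s$ contains all $\alpha$ with $Q\alpha\in\bigcup_{m\in I_s}\cR_m(\gamma_m)$.
By Bonferroni's inequality and Lemma \ref{LmOverlap},
$$
\mes E_s\ge\sum_m2\gamma_mw(m)-\sum_{m<m'}8\gamma_m\gamma_{m'}
\ge\Gamma-4\Gamma^2\ge\tfrac1{25}.
$$
Since $E_s$ has period $1/Q_s\to0$, $1_{E_s}-\mes E_s\to0$ weakly in $L^2$. So
$\liminf\mes(G\cap E_s)\ge\frac1{25}\mes G$ for every measurable $G$. Apply
this to $G=\T\setminus\bigcup_{s\ge s_1}E_s$, for each $s_1$.

\medskip
If $\alpha\in E_s$ and $s\ge s_0$, then by (iii), \eqref{amp} and \eqref{act},
block $s$ has at least $M/2$ active modes with $a\ge1/(2\pi\sqrt M)$. They
contribute at least $1/(8\pi^2)$ to $\sum a_j^2$. So Claim 3 gives
$\sum a_j^2=\infty$, and Claim 2 allows us to list the modes with
$\theta_{j+1}\le\theta_j/4$. \qed

\subsection{The decay of $\Phi_w/\Phi$}\label{SSRate}
Let $\rho(t)\to0$ as $t\to0$. In the construction we may also require that
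$\rho(t)\le s^{-4}$ for $t\le\kappa_s$. The blocks have disjoint spectra, since
the frequencies of all blocks after $f_s$ are divisible by $Q_s$. The
coefficients of $f_s$ are at most $\kappa_s$, their moduli have sum $O(s^2)$,
and $\kappa_{s+1}\le\kappa_s/4$. So for $\kappa_{s+1}<t\le\kappa_s$,
$$
\Phi(t)/t\lesssim\sum_rr^2\min(1,\kappa_r/t)\lesssim s^3,
$$
while $\Phi_w(t)\gtrsim t$. Hence $\Phi_w(t)/\Phi(t)\ge\rho(t)$ for all small
$t$. Thus \eqref{star} cannot be weakened to a lower bound by any prescribed
function that tends to zero.

\appendix
\section{A temporal form of the lacunary central limit theorem}

The following is a variant of the theorem of Salem and Zygmund \cite{SZ}, and
the proof is by their method.

\begin{lem}\label{LmSZ}
Suppose $0<\theta_{j+1}\le\theta_j/4$, $0\le a_j\le1$, $\sum a_j^2=\infty$ and
$y_j\in\R$. Let
$s_n:=\sum_{j\ge1}a_j[\cos2\pi(n\theta_j+y_j)-\cos2\pi y_j]$, and
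$$
A_N:=-\sum_{\theta_j\ge1/N}a_j\cos2\pi y_j,\qquad
B_N^2:=\frac12\sum_{\theta_j\ge1/N}a_j^2.
$$
Then $B_N\to\infty$, and $(s_n-A_N)/B_N$, $n\sim\U(1,\dots,N)$, converges in
distribution to a standard Gaussian.
\end{lem}

\begin{proof}
Clearly $B:=B_N\to\infty$. Let $J$ be the last index with $\theta_J\ge1/N$. The
terms of $s_n$ with $j>J$ add up to $O(N\sum_{j>J}\theta_j)=O(1)$. Write
$n=\lceil Nu\rceil$ with $u\sim\U[0,1]$. Replacing $n$ by $Nu$ in the other
terms costs $O(\sum\theta_j)=O(1)$. So it suffices to treat $\sum_{j\le J}z_j$,
where
$$
z_j:=\frac{a_j}B\cos2\pi(\lambda_ju+y_j),\qquad\lambda_j:=N\theta_j\ge4^{J-j}.
$$
Note that $|z_j|\le1/B$ and $\sum z_j^2\le2$. We have
$$
\sum_{j\le J}z_j^2-1=\frac1{2B^2}\sum_{j\le J}a_j^2\cos4\pi(\lambda_ju+y_j).
$$
For $j<j'$, the product of the $j$-th and $j'$-th cosines has integral
$O(1/\lambda_j)$. So the second moment of this expression is
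$\lesssim B^{-4}\sum_ja_j^2(1+(J-j)4^{j-J})\lesssim B^{-2}$. Thus
$\sum z_j^2\to1$ in probability.

Fix $\xi\in\R$, and let $\Pi:=\prod_{j\le J}(1+i\xi z_j)$. Then
$|\Pi|\le e^{\xi^2}$ and
$$
\exp\Bigl(i\xi\sum z_j\Bigr)
=\Pi\cdot\exp\Bigl(-\frac{\xi^2}2\sum z_j^2+O(1/B)\Bigr).
$$
It remains to show that $\int_0^1\Pi\,du\to1$. Expand $\Pi$. A product of
cosines with distinct indices, the least of which is $j$, is an average of
cosines with frequencies at least $\frac23\lambda_j$. Its integral is therefore
$O(4^{j-J})$. Hence
$$
\Bigl|\int_0^1\Pi\,du-1\Bigr|\lesssim
\sum_{j\le J}\frac{|\xi|}B\Bigl(1+\frac{|\xi|}B\Bigr)^{J-j}4^{j-J}\to0.
$$
So the characteristic function of $\sum z_j$ tends to $e^{-\xi^2/2}$.
\end{proof}

\end{document}
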